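\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Operator-Valued Haagerup Inequalities]{Sharp Operator-Valued Haagerup Inequalities for Median and Coarse Median Groups}
\author{Claude}
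\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every finitely generated coarse median group satisfies an operator-valued Haagerup inequality with factor $(1+\varepsilon)(2r+1)$ and spherical blocks of radius $O(r/\sqrt\varepsilon)$. Santos had obtained the factor $o(r^{1+\nu/2+\varepsilon})$ for groups of finite rank $\nu$. The constant $2r+1$ is optimal in every rank. The proof shows that a coarse median graph of bounded degree automatically has finite rank, and that it admits padded random partitions at every scale. For median groups of rank $\nu$, we find the exact constant in Santos's inequality and, up to a factor depending on $\nu$, the best constant for blocks in any range $r\le i+j\le r+2s$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $G$ be a group with a proper length function $\ell:G\to\N=\{0,1,\ldots\}$, and let $S_r$ and $B_r$ be its spheres and balls. Unless an action is specified, $G$ is finitely generated and $\ell$ is a word length. Given a Hilbert space $\Hil$ and a finitely supported $f:G\to B(\Hil)$, put
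\[
\lambda(f)=\sum_{g\in G}f(g)\otimes\lambda(g),\qquad
B_{i,j}(f)=\big(f(gh^{-1})\big)_{g\in S_i,\,h\in S_j},
\]
where $\lambda$ is the left-regular representation. Each spherical block $B_{i,j}(f)$ is a corner of $\lambda(f)$, so $\norm{B_{i,j}(f)}\le\norm{\lambda(f)}$. An operator-valued Haagerup inequality is a converse estimate that uses only finitely many blocks.

The model case is the free group $\F_n$. Extending the scalar inequality of Haagerup \cite{Haagerup} and the case $r=1$ due to Haagerup and Pisier \cite{HP}, Buchholz \cite{Buchholz} showed that
\[
\norm{\lambda(f)}\le(r+1)\max_{i+j=r}\norm{B_{i,j}(f)}
\]
when $f$ is supported in $S_r$. Related inequalities hold for reduced free products \cite{RX} and graph products \cite{CKL}. For hyperbolic groups, Toyota and Yang \cite{TY} obtained a factor $O(r)$ with blocks satisfying $i+j\le r+O(1)$.

Santos \cite{Santos} treated two classes of higher rank. A group is \emph{median} if its Cayley graph is a median graph, as for right-angled Artin groups with their standard generators. It is \emph{coarse median} if its Cayley graph carries a coarse median in the sense of Bowditch \cite{Bow13}, as for hyperbolic groups and mapping class groups. For median groups of rank $\nu$, Santos proved Buchholz's inequality with $\binom{\nu+r}{r}$ in place of $r+1$ \cite[Theorem 1.1]{Santos}. For coarse median groups of rank at most $\nu$, he proved that
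\begin{equation}\label{eq:santos}
\norm{\lambda(f)}\le Q(r)\max_{\substack{i\le L(r)\\|i-j|\le r\le i+j}}\norm{B_{i,j}(f)},
\end{equation}
with $L$ affine and $Q(r)=o(r^{1+\nu/2+\varepsilon})$ for all $\varepsilon>0$ \cite[Theorem 1.2]{Santos}.

\subsection{Main results}
We determine the optimal factors in both inequalities. For $\nu\ge1$ and $r,s\in\N$, let $a_k=\binom{k+\nu-1}{\nu-1}$ and
\begin{equation}\label{eq:C}
C_\nu(r,s):=\frac1{a_s}\sum_{t=0}^r\sqrt{a_{t+s}\,a_{r-t+s}}\ \le\ (r+1)\Big(1+\frac r{2s+2}\Big)^{\nu-1}.
\end{equation}
The inequality follows from $a_{t+s}/a_s=\prod_{k=1}^{\nu-1}(1+\frac t{s+k})$ and the arithmetic--geometric mean inequality.

\begin{theorem}\label{thm:median}
Let $G$ be a median group of rank at most $\nu$, and let $r,s\in\N$. Every $f:G\to B(\Hil)$ supported in $S_r$ satisfies
\[
\norm{\lambda(f)}\le C_\nu(r,s)\max_{r\le i+j\le r+2s}\norm{B_{i,j}(f)}.
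\]
For $s=0$, no smaller constant is valid for all the direct powers $\F_n^\nu$, $n\ge2$. For arbitrary $s$, no constant smaller than $(3\nu)^{-\nu}C_\nu(r,s)$ is valid for $\F_2^\nu$.
\end{theorem}

Thus the best factor has order $r^\nu$ for bounded $s$ and order $r$ for $s$ proportional to $r$. The constant $C_\nu(r,0)$ is strictly less than $\binom{\nu+r}r$ when $\nu\ge2$ and $r\ge1$. The upper bound for $s=0$ is implicit in the proof of \cite[Theorem 4.1]{Santos}, before its Cauchy--Schwarz step; for $r=1$, compare \cite{STY}. The upper bound for $s>0$ and the sharpness statements are new.

Our principal result is that a linear factor suffices for all coarse median groups, with no assumption on the rank.

\begin{theorem}\label{thm:coarse}
Let $G$ be a finitely generated coarse median group, with any word length. There is a constant $C$ such that, for all $0<\varepsilon\le1$, all $r\ge1$ and every $f:G\to B(\Hil)$ supported in $S_r$,
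\[
\norm{\lambda(f)}\le(1+\varepsilon)(2r+1)\max_{\substack{i,j\le Cr/\sqrt\varepsilon\\|i-j|\le r\le i+j}}\norm{B_{i,j}(f)}.
\]
\end{theorem}

In every rank $\nu\ge1$ and for every $r$, the number $2r+1$ cannot be lowered, even if all blocks are allowed (Proposition~\ref{prop:factor}). The constant $C$ must depend on the group and its generators: for any fixed slope of $L$, there is a word metric on a product of two free groups for which $Q$ in \eqref{eq:santos} has to grow exponentially (Proposition~\ref{prop:slope}).

The rank hypothesis disappears because of the following geometric fact.

\begin{theorem}\label{thm:rank}
Every coarse median on a connected graph of bounded degree has finite rank.
\end{theorem}

In particular, Bowditch's rapid decay theorem \cite[Theorem 9.1]{Bow14} and the theorem of \v{S}pakula and Wright on property~A \cite{SW} apply to all finitely generated coarse median groups.

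\subsection{Localized Haagerup inequalities}
From now on, $(X,d)$ is the vertex set of a connected graph of bounded degree with its graph metric, $x_0\in X$ is a base point, and $B_s(x)$ is a closed ball in $X$. Given $A\ge1$ and $0<\delta\le1$, call $X$ \emph{$(A,\delta)$-padded} if for every integer $s\ge1$ there is a random map $\pi:X\to X$ such that, for each $x\in X$,
\[
d(x,\pi(x))\le As,\qquad\mathbb P\big(\pi\text{ is constant on }B_s(x)\big)\ge\delta.
\]
The fibers of $\pi$ form a padded decomposition in the usual sense; see \cite{NS}. We construct such maps by the following criterion.

\begin{proposition}\label{prop:criterion}
Suppose that there are integers $k\ge2$ and $s_0,D\ge1$ and maps $q_n:X\to X$, $n\in\N$, with the following properties, where $s_n=2^ns_0$.
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{Q1} $d(x,q_n(x))\le Ds_n$ for all $x\in X$.
\item\label{Q2} If $\diam E\le(4k+2)s_n$, then $q_n(E)$ is covered by $2^{k-2}$ sets of diameter at most $s_n$.
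\end{enumerate}
Then $X$ is $(A,1/4)$-padded for some $A$.
\end{proposition}

Write $P_R$ for the orthogonal projection onto $\Hil\otimes\ell^2(B_R)$.

\begin{theorem}\label{thm:local}
Let $X$ be $(A,\delta)$-padded, and let $G$ act isometrically on $X$ with proper orbit length $\ell(g)=d(x_0,g\cdot x_0)$. For all integers $r,R\ge1$ and every $f:G\to B(\Hil)$ supported in $B_r$,
\begin{equation}\label{eq:local}
\Big(1-\frac{72A^2}{\delta^2}\,\frac{r^2}{R^2}\Big)\norm{\lambda(f)}\le\norm{P_R\lambda(f)P_R}\le(2r+1)\max_{\substack{i,j\le R\\|i-j|\le r}}\norm{B_{i,j}(f)}.
\end{equation}
\end{theorem}

The first inequality is a quantitative form of the operator norm localization property of Chen, Tessera, Wang and Yu \cite{CTWY}. Finite Assouad--Nagata dimension is known to give padded decompositions \cite[Lemma 5.1]{NS}, and to give localization of a fixed fraction of the norm at radius $O(r)$ \cite[Lemma 2.1]{MTY}. For groups known to have finite Assouad--Nagata dimension, such as mapping class groups \cite{Hume}, those arguments already lead to a factor $O(r)$, with a constant depending on the group.

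That route is not available in general. \v{S}pakula and Wright \cite{SW} asked whether coarse median groups of finite rank have finite asymptotic dimension. To our knowledge this is open, and we do not settle it. Instead we verify Proposition~\ref{prop:criterion} for maps that move points towards $x_0$, of the kind constructed in \cite{SW,Santos}. Santos applies one such map and counts the points in the image of a ball, which costs a power of $r$. We apply one at each dyadic scale and smooth after each application. The smoothing cancels the loss incurred at that scale.

\subsection*{Outline of the paper}
Section~\ref{sec:local} proves Proposition~\ref{prop:criterion} and Theorem~\ref{thm:local}. Section~\ref{sec:lower} gives the examples showing that our estimates are sharp. Section~\ref{sec:median} proves the upper bound in Theorem~\ref{thm:median}. Section~\ref{sec:coarse} proves Theorem~\ref{thm:rank}, constructs the maps $q_n$, and deduces Theorem~\ref{thm:coarse}.

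\section{Operator localization}\label{sec:local}
A \emph{kernel of radius $D$} is a family $p=(p_x)_{x\in X}$ of probability measures on $X$ with $p_x$ supported in $B_D(x)$. Its multiplicity at scale $s$ is
\[
M_p(s)=\sup_{\diam E\le s}\ \sum_{c\in X}\max_{x\in E}p_x(c),
\]
where $E$ ranges over nonempty subsets of $X$. The first lemma reduces multiplicity by an exponential factor at a linear cost in scale. It is a deterministic analogue of clustering with exponential shifts \cite{MPX}.

\begin{lemma}\label{lem:smooth}
Let $p$ be a kernel of radius $D$, let $s,k\ge1$ be integers, and set
\[
w_x(c)=\max_{z\in B_{ks}(x)}2^{-d(x,z)/s}p_z(c).
\]
Then $w_x$ is supported in $B_{D+ks}(x)$ and $\norm{w_x}_1\ge1$. If $\diam E\le s$, then
\begin{equation}\label{eq:smooth}
\sum_c\max_{x\in E}w_x(c)\le2\sum_c\min_{x\in E}w_x(c)+2^{1-k}M_p\big((2k+1)s\big).
\end{equation}
In particular, the kernel $p'_x=w_x/\norm{w_x}_1$ satisfies $M_{p'}(s)\le2+2^{1-k}M_p((2k+1)s)$.
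\end{lemma}
\begin{proof}
The claim on the support is clear, and $w_x\ge p_x$. Let $E^+$ be the $ks$-neighborhood of $E$, which has diameter at most $(2k+1)s$. Fix $c\in X$ and $x,y\in E$, and let $z\in E^+$ attain the maximum defining $w_x(c)$. If $d(y,z)\le ks$, then $w_y(c)\ge w_x(c)/2$. Otherwise $d(x,z)>(k-1)s$, so $w_x(c)\le2^{1-k}p_z(c)$. In both cases,
\[
w_x(c)\le2w_y(c)+2^{1-k}\max_{z\in E^+}p_z(c).
\]
Maximizing over $x$, minimizing over $y$ and summing over $c$ gives \eqref{eq:smooth}. For the last claim, divide \eqref{eq:smooth} by $\min_{x\in E}\norm{w_x}_1$, which is at least $1$ and at least $\sum_c\min_{x\in E}w_x(c)$.
\end{proof}

Weights are turned into a random map by Kleinberg--Tardos rounding \cite{KT}, which we use in its exponential-clock form \cite{BNS}.

\begin{lemma}\label{lem:round}
Let $(w_x)_{x\in X}$ be nonzero, nonnegative, finitely supported functions on $X$. There is a random map $\pi:X\to X$ with $w_x(\pi(x))>0$ such that, for each finite nonempty $E\subseteq X$,
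\[
\mathbb P(\pi\text{ is constant on }E)\ge\frac{\sum_c\min_{x\in E}w_x(c)}{\sum_c\max_{x\in E}w_x(c)}.
\]
\end{lemma}
\begin{proof}
Let $(\tau_c)_{c\in X}$ be independent exponential variables of mean $1$, and let $\pi(x)$ be the almost surely unique minimizer of $\tau_c/w_x(c)$. Write $\underline w(c)$ and $\overline w(c)$ for the minimum and maximum of $w_x(c)$ over $x\in E$. The event that $\tau_c/\underline w(c)<\tau_{c'}/\overline w(c')$ for all $c'\ne c$ forces $\pi=c$ on $E$. Its probability is
\[
\frac{\underline w(c)}{\underline w(c)+\sum_{c'\ne c}\overline w(c')}\ge\frac{\underline w(c)}{\sum_{c'}\overline w(c')}.
\]
These events are disjoint, and we sum over $c$.
\end{proof}

Now let $G$ be as in Theorem~\ref{thm:local} and put $x_g=g^{-1}\cdot x_0$, so that $d(x_g,x_h)=\ell(gh^{-1})$. A bounded function $\varphi$ on $X$ acts on $\Hil\otimes\ell^2(G)$ as multiplication by $g\mapsto\varphi(x_g)$.

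\begin{lemma}\label{lem:bernstein}
If $\varphi:X\to\R$ is bounded and $K$-Lipschitz, and $f$ is supported in $B_r$, then $\norm{[\varphi,[\varphi,\lambda(f)]]}\le K^2r^2\norm{\lambda(f)}$.
\end{lemma}
\begin{proof}
For finitely supported unit vectors $\xi,\eta$, the function $F(t)=\langle e^{it\varphi}\lambda(f)e^{-it\varphi}\xi,\eta\rangle$ is a finite exponential sum with frequencies in $[-Kr,Kr]$. Bernstein's inequality \cite[Chapter 11]{Boas}, applied twice, gives $|F''(0)|\le(Kr)^2\sup_\R|F|\le(Kr)^2\norm{\lambda(f)}$. Finally, $F''(0)=-\langle[\varphi,[\varphi,\lambda(f)]]\xi,\eta\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $M=\max\{4,\sup_x|B_{s_0}(x)|\}$. We construct kernels $p^{(n)}$ of radius $(D+2k)s_n$ with $M_{p^{(n)}}(s_n)\le M$. Take $p^{(0)}_x$ to be the point mass at $x$. Given $p^{(n)}$, put $\hat p_x=p^{(n)}_{q_n(x)}$. By \ref{Q1}, this kernel has radius $(2D+2k)s_n$. By \ref{Q2},
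\[
M_{\hat p}\big((2k+1)s_{n+1}\big)\le2^{k-2}M.
\]
Apply Lemma~\ref{lem:smooth} to $\hat p$ with parameters $(s_{n+1},k)$, and let $p^{(n+1)}$ be the resulting kernel. It has radius $(2D+4k)s_n=(D+2k)s_{n+1}$, and
\[
M_{p^{(n+1)}}(s_{n+1})\le2+M/2\le M.
\]
This completes the induction.

Choose $k'$ with $2^{1-k'}M\le1/2$. Given $s\ge1$, let $n$ be least with $s_n\ge(2k'+1)2s$, so that $s_n\le(8k'+4)s_0s$. Apply Lemma~\ref{lem:smooth} to $p^{(n)}$ with parameters $(2s,k')$. The weights $w_x$ are supported in $B_{As}(x)$, with $A$ independent of $s$. If $E$ is a ball of radius $s$, then \eqref{eq:smooth} gives $\sum\overline w\le2\sum\underline w+1/2$, in the notation of the proof of Lemma~\ref{lem:round}. Since $\sum\overline w\ge1$, we get $\sum\overline w\le4\sum\underline w$. Lemma~\ref{lem:round} provides the required map.
\end{proof}

The next proof combines Rao's random Lipschitz functions \cite{Rao} with the double-commutator identity behind the IMS localization formula \cite{Simon}.

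\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $T=\lambda(f)$. Group the blocks of $P_RTP_R$ according to the value of $i-j\in\{-r,\ldots,r\}$. Each group is an orthogonal direct sum, which proves the second inequality.

The first inequality is trivial if $R<2A$. Otherwise let $s=\lfloor R/2A\rfloor\ge R/4A$, and let $\pi$ be the random map at scale $s$. Set
\[
\psi(x)=\min\big\{s,\ d\big(x,X\setminus\pi^{-1}(\pi(x))\big)\big\},\qquad Z(x)=\big(\E\,\psi(x)^2\big)^{1/2}.
\]
The function $\psi$ is $1$-Lipschitz on each fiber of $\pi$, and $\psi(x),\psi(y)\le d(x,y)$ when $\pi(x)\ne\pi(y)$. Hence $\psi$ and $Z$ are $1$-Lipschitz. Padding gives $\sqrt\delta\,s\le Z\le s$. Let $(\epsilon_c)_{c\in X}$ be independent uniform signs, independent of $\pi$, and put
\[
\varphi(x)=\epsilon_{\pi(x)}\psi(x)/Z(x).
\]
Then $\E\,\varphi(x)^2=1$. The numerator is $2$-Lipschitz and bounded by $s$, so $\varphi$ has Lipschitz constant at most $2/(\sqrt\delta s)+1/(\delta s)\le3/(\delta s)$. With expectations taken in the weak sense,
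\[
T-\E\,\varphi T\varphi=\tfrac12\,\E\,[\varphi,[\varphi,T]].
\]
By Lemma~\ref{lem:bernstein}, this operator has norm at most $\frac{9r^2}{2\delta^2s^2}\norm T\le\frac{72A^2r^2}{\delta^2R^2}\norm T$.

It remains to show that $\norm{\E\,\varphi T\varphi}\le\norm{P_RTP_R}$. Let $E_c$ be the projection associated with the set $\{g:\pi(x_g)=c\}$. If $h$ belongs to this set, the set lies in $B_Rh$, because $2As\le R$. Right translations commute with $T$, so $\norm{E_cTE_c}\le\norm{P_RTP_R}$. Averaging over the signs first, we obtain for finitely supported $\xi,\eta$
\begin{align*}
|\E\langle\varphi T\varphi\xi,\eta\rangle|&=\Big|\E\sum_c\langle TE_c\varphi\xi,E_c\varphi\eta\rangle\Big|\\
&\le\norm{P_RTP_R}\,\E\big(\norm{\varphi\xi}\norm{\varphi\eta}\big)\le\norm{P_RTP_R}\norm\xi\norm\eta.\qedhere
\end{align*}
\end{proof}

\section{Lower bounds}\label{sec:lower}
The rate $r^2/R^2$ in \eqref{eq:local} is already optimal for $\Z$. Indeed, $f=\one_{\{-r,r\}}$ has $\norm{\lambda(f)}=2$ and $\norm{P_R\lambda(f)P_R}=2\cos\frac\pi{\lfloor2R/r\rfloor+2}$. We next consider the factor in Theorem~\ref{thm:coarse}.

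\begin{proposition}\label{prop:factor}
For all $\nu\ge1$ and $q\ge2$, there is a coarse median group of rank $\nu$ that carries, for every $r\ge1$, a nonzero scalar function $f$ supported in $S_r$ with
\[
\norm{\lambda(f)}\ge\frac{q-1}{q+1}\,(2r+1)\sup_{i,j\in\N}\norm{B_{i,j}(f)}.
\]
\end{proposition}
\begin{proof}
Let $G$ be the free product of $q+1$ cyclic groups of order $q+1$, generated by the nontrivial elements of the factors, and let $f=\one_{S_r}$. The group is virtually free, hence of rank one. Its Cayley graph is a tree of cliques. The identity has $q(q+1)$ children, and every other vertex has one parent, $q-1$ neighbors on its own sphere, and $q^2$ children.

Geodesics are unique. A geodesic of length $r$ from $S_i$ to $S_j$ takes $t$ steps towards the identity, then $e\in\{0,1\}$ steps within a sphere, then $u$ steps away from the identity. The relations $t+e+u=r$ and $u-t=j-i$ determine $(t,e,u)$ whenever $|i-j|\le r$. If $i<t+e$, the block $B_{i,j}(f)$ vanishes. Otherwise all its row sums are equal. Their value is $(q-1)q^{2u}$ if $e=1$, and is $q^{2u}$ times one of $1-1/q$, $1$, $1+1/q$ if $e=0$. The column sums are given by the same formulas with $t$ in place of $u$.

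A nonnegative matrix with constant row and column sums has norm equal to their geometric mean, attained on constant vectors. Writing $\xi_i=|S_i|^{-1/2}\one_{S_i}$, we get $\norm{B_{i,j}(f)}\le(1+1/q)q^r$ for all $i,j$, and
\[
\langle\lambda(f)\xi_j,\xi_i\rangle\ge(1-1/q)q^r\qquad(i,j\ge r,\ |i-j|\le r).
\]
Testing on $M^{-1/2}\sum_{i=r}^{r+M-1}\xi_i$ and letting $M\to\infty$ gives $\norm{\lambda(f)}\ge(2r+1)(1-1/q)q^r$.

For rank $\nu$, use $G\times\Z^{\nu-1}$ with the sum of the word lengths, and extend $f$ by zero. This preserves $\norm{\lambda(f)}$, and each new block is a direct sum of old blocks.
\end{proof}

\begin{proposition}\label{prop:slope}
For every integer $L\ge1$, there are $n\ge2$, $\gamma>1$ and a finite generating set of $\F_n\times\F_n$ such that, for every $r\ge1$, some matrix-valued $f$ supported in $S_r$ satisfies
\[
\norm{\lambda(f)}=1,\qquad\sup_{i\le Lr,\ j\in\N}\norm{B_{i,j}(f)}\le\gamma^{-r}.
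\]
\end{proposition}
\begin{proof}
Let $n=2\cdot55^{2L}$ and $I=\Z/n\Z$. Let $(\alpha_i)_{i\in I}$ and $(\beta_i)_{i\in I}$ be bases of the two factors. We use three types of generators, $(\alpha_i,\beta_i)$, $(\alpha_{i+1},\beta_i)$ and $(\alpha_0,1)$, together with their inverses. They generate the product, since they successively produce $(1,\beta_0),(\alpha_1,1),(1,\beta_1),\ldots$.

Let $\Gamma$ be the $r$th tensor power of the matrix $(\frac12\one_{i-j\in\{0,1\}})_{i,j\in I}$. For $u\in I^r$ put $\alpha_u=\alpha_{u_1}\cdots\alpha_{u_r}$, and define $\beta_u$ likewise. With $e_{u,v}$ the matrix units on $\ell^2(I^r)$, set $f(\alpha_u,\beta_v)=\Gamma(u,v)e_{u,v}$, and let $f$ vanish elsewhere. Then $f$ is supported in $S_r$, and for every group element $c$,
\[
\lambda(f)\big(\delta_v\otimes\delta_{(1,\beta_v^{-1})c}\big)=\sum_u\Gamma(u,v)\,\delta_u\otimes\delta_{(\alpha_u,1)c}.
\]
Consequently $\norm{\lambda(f)}=\norm\Gamma=1$, and
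\[
\norm{P_{Lr}\lambda(f)}=\sup_c\norm{\one_{E_c}\Gamma},\qquad E_c=\{u\in I^r:\ell((\alpha_u,1)c)\le Lr\}.
\]

We claim that $|E_c|\le55^{2Lr}$. Fix $u\in E_c$. For each $u'\in E_c$, write $(\alpha_u\alpha_{u'}^{-1},1)$ as a word of length at most $2Lr$. Free reduction in the two coordinates gives two noncrossing partial matchings of its positions. For each position, record its sign, its type, and whether it is a left end, a right end or unmatched in each matching. There are $54$ possibilities per position, hence at most $55^{2Lr}$ records. A record determines both matchings, and we show that it determines $u'$.

The positions left free by the first matching spell $\alpha_{u_1}\cdots\alpha_{u_k}\alpha_{u'_k}^{-1}\cdots\alpha_{u'_1}^{-1}$ for some $k$, and $u'_j=u_j$ for $j>k$. Start at the position of $\alpha_{u'_j}^{-1}$, where $j\le k$, and follow the second and first matchings alternately. The walk may stop at a generator $(\alpha_0,1)^{\pm1}$. Otherwise it stops, after an odd number of steps, at a position left free by the first matching. Signs alternate along the walk, so that position carries a known letter $\alpha_{u_i}$. Matched positions carry inverse letters in the relevant coordinate, and a generator is determined by its type and one of its letters. Retracing the walk therefore recovers $u'_j$. This proves the claim.

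Thus $E_c$ has density at most $2^{-r}$ in $I^r$. We now use the hypercontractivity theorem of Ahlswede and G\'acs \cite{AG}: if the bipartite support graph of a doubly stochastic matrix is connected, there is $p>2$ such that all its tensor powers are contractions from $L^2$ to $L^p$ for the uniform probability measures. Our support graph is a $2n$-cycle. H\"older's inequality gives $\norm{\one_{E_c}\Gamma}\le2^{-r(1/2-1/p)}$, as required.
\end{proof}

The last two propositions establish the sharpness statements in Theorem~\ref{thm:median}. On $\F_n^\nu$, we split $B_{i,j}(f)$ into sub-blocks indexed by $\mathbf i,\mathbf j\in\N^\nu$, which list the lengths of the coordinates. Here $|\mathbf i|:=\sum_ki_k=i$ and $|\mathbf j|=j$.

\begin{proposition}\label{prop:order}
For all $r,s\in\N$, there is a nonzero scalar function $f$ on $\F_2^\nu$, supported in $S_r$, with
\[
\norm{\lambda(f)}\ge(3\nu)^{-\nu}C_\nu(r,s)\max_{r\le i+j\le r+2s}\norm{B_{i,j}(f)}.
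\]
\end{proposition}
\begin{proof}
Repeat the count from Proposition~\ref{prop:factor} in the $4$-regular tree. Now $e=0$, and the nonzero row sums lie between $\frac23\,3^u$ and $\frac43\,3^u$. Hence $\chi_k=\frac34\,3^{-k/2}\one_{S_k}$ satisfies $\norm{B_{i,j}(\chi_k)}\le1$ and $\norm{\lambda(\chi_k)}\ge(k+1)/2$.

Write $r=r_1+\cdots+r_\nu$ with each $r_k\ge\lfloor r/\nu\rfloor$, and let $f=\chi_{r_1}\otimes\cdots\otimes\chi_{r_\nu}$. Then $\norm{\lambda(f)}\ge(2\nu)^{-\nu}(r+1)^\nu$. Suppose that $i+j\le r+2s$. Each sub-block of $B_{i,j}(f)$ has norm at most $1$. It vanishes unless $|i_k-j_k|\le r_k$ and $i_k+j_k-r_k\in\{0,2,\ldots,2s\}$ for all $k$. With $m=\min\{r,s\}+1$, each row and column thus contains at most $m^{\nu-1}$ nonzero sub-blocks, and the Schur test gives $\norm{B_{i,j}(f)}\le m^{\nu-1}$. The result follows, since \eqref{eq:C} implies $C_\nu(r,s)\le(3/2)^\nu(r+1)^\nu/m^{\nu-1}$.
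\end{proof}

\begin{proposition}\label{prop:exact}
Fix $\nu$ and $r$. There are operator-valued functions $f$ on $\F_n^\nu$, supported in $S_r$, such that, as $n\to\infty$,
\[
\max_{i+j=r}\norm{B_{i,j}(f)}\le1+O(n^{-1/2}),\qquad\norm{\lambda(f)}\ge(1-1/n)^\nu C_\nu(r,0).
\]
\end{proposition}
\begin{proof}
Let $\F_n^+$ be the monoid of positive words, and define isometries on $\ell^2(\F_n^+)$ by $L_v\delta_y=\delta_{vy}$. For $t,u\in\N$, define $f_{t,u}$ on $\F_n$ by
\[
f_{t,u}(vw^{-1})=n^{-(t+u)/2}L_vL_w^*
\]
when $v,w\in\F_n^+$ have lengths $t,u$ and $vw^{-1}$ is reduced, and by zero elsewhere. We claim that
\begin{equation}\label{eq:off}
\norm{B_{i,j}(f_{t,u})}\le n^{-|i-t|/2}\qquad(i+j=t+u).
\end{equation}
If $i=t$, the nonzero entries lie in an $n^t\times n^u$ submatrix and have norm $n^{-(t+u)/2}$, which gives the bound. If $i<t$, write $v=v'v''$ with $|v'|=i$. The block is $n^{-(t+u)/2}$ times the product of the column $(L_{v'})_{v'}$ and the row $(L_{v''}L_w^*)_{v'',w}$, indexed by the pairs with $v''w^{-1}$ reduced. The column has norm $n^{i/2}$. The row has norm at most $n^{u/2}$, because the $L_{v''}$ have orthogonal ranges. The case $i>t$ follows by taking adjoints.

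Next, the vectors $\Omega_m=n^{-m/2}\sum_{y\in\F_n^+,\,|y|=m}\delta_y\otimes\delta_y$ are orthonormal. For each $v$, the number of $w$ with $vw^{-1}$ reduced is $\theta_{t,u}n^u$, where $\theta_{t,u}=1$ if $tu=0$ and $\theta_{t,u}=1-1/n$ otherwise. It follows that
\begin{equation}\label{eq:shift}
\lambda(f_{t,u})\Omega_m=\theta_{t,u}\,\Omega_{m+t-u}\qquad(m\ge u).
\end{equation}

Put $b_t=(a_ta_{r-t})^{-1/2}$ and
\[
f=\sum_{\substack{\mathbf t,\mathbf u\in\N^\nu\\|\mathbf t|+|\mathbf u|=r}}b_{|\mathbf t|}\,f_{t_1,u_1}\otimes\cdots\otimes f_{t_\nu,u_\nu}.
\]
Let $i+j=r$. Only terms with $\mathbf t+\mathbf u=\mathbf i+\mathbf j$ contribute to the sub-block $(\mathbf i,\mathbf j)$ of $B_{i,j}(f)$. By \eqref{eq:off}, the term with $\mathbf t=\mathbf i$ has norm at most $b_i$, and the others contribute $O(n^{-1/2})$. The sub-blocks form an $a_i\times a_j$ array, so $\norm{B_{i,j}(f)}\le1+O(n^{-1/2})$.

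Finally, test $\lambda(f)$ on the $\nu$th tensor power of $M^{-1/2}\sum_{m=r}^{r+M-1}\Omega_m$ and let $M\to\infty$. By \eqref{eq:shift},
\[
\norm{\lambda(f)}\ge(1-1/n)^\nu\sum_{t=0}^ra_ta_{r-t}b_t=(1-1/n)^\nu C_\nu(r,0).\qedhere
\]
\end{proof}

\section{Median groups}\label{sec:median}
Let $X$ be a median graph of rank at most $\nu$. This means that $X$ is the $1$-skeleton of a $\operatorname{CAT}(0)$ cube complex in which at most $\nu$ hyperplanes cross pairwise. Write $|x|=d(x_0,x)$, and write $c\le x$ if $c$ lies on a geodesic from $x_0$ to $x$.

We use the following standard facts. The median $x\wedge y$ of $x_0,x,y$ is the greatest lower bound of $x$ and $y$, and $d(x,y)=|x|+|y|-2|x\wedge y|$. The set $W(x)$ of hyperplanes separating $x$ from $x_0$ has $|x|$ elements. It is partially ordered by declaring $w<w'$ if $w$ separates $x_0$ from $w'$, and incomparable hyperplanes cross. The map $c\mapsto W(c)$ is a bijection from $\{c:c\le x\}$ onto the down-sets of $W(x)$.

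Let $e(c)\le\nu$ be the number of maximal elements of $W(c)$. For $l\in\Z$, let $\omega_l(c)$ be the coefficient of $z^{|c|-l}$ in the power series $(1-z)^{e(c)-\nu}$. It is nonnegative, and it vanishes if $|c|<l$. These weights are a variant of those used in \cite{BCGNW} to prove property~A for cube complexes.

\begin{lemma}\label{lem:weights}
If $|x|\ge l$, then $\sum_{c\le x}\omega_l(c)=a_{|x|-l}$.
\end{lemma}
\begin{proof}
Fix $0<z<1$ and mark the elements of $W(x)$ independently, each with probability $1-z$. The marked elements generate the down-set $W(c)$ exactly when all maximal elements of $W(c)$ are marked and no element outside $W(c)$ is marked. Therefore
\[
\sum_{c\le x}z^{|x|-|c|}(1-z)^{e(c)}=1.
\]
Multiply by $(1-z)^{-\nu}=\sum_ka_kz^k$ and compare the coefficients of $z^{|x|-l}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Sharpness was proved in Propositions~\ref{prop:order} and~\ref{prop:exact}. For the upper bound, let $X$ be the Cayley graph, with $x_0=1$ and $d(x,y)=\ell(x^{-1}y)$. Denote the maximum in the statement by $\beta$.

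Every nonzero block has the form $T=B_{t+m,u+m}(f)$ with $t,u,m\in\N$ and $t+u=r$, and its $(g,h)$ entry vanishes unless $|g^{-1}\wedge h^{-1}|=m$. Let $E_c$ be the projection associated with $\{g:c\le g^{-1}\}$, and put $l=m-s$. Applying Lemma~\ref{lem:weights} to $g^{-1}\wedge h^{-1}$ gives
\[
a_sT=\sum_{m-s\le|c|\le m}\omega_l(c)\,E_cTE_c.
\]
If $|c|=m-k$, the rows of $E_cTE_c$ satisfy $\ell(gc)=t+k$ and its columns satisfy $\ell(hc)=u+k$. Right translation by $c$ identifies it with a corner of $B_{t+k,u+k}(f)$. As $0\le k\le s$, its norm is at most $\beta$.

Let $\xi$ and $\eta$ be unit vectors supported on $S_{u+m}$ and $S_{t+m}$. By Lemma~\ref{lem:weights} again,
\[
\sum_c\omega_l(c)\norm{E_c\xi}^2=a_{u+s},\qquad\sum_c\omega_l(c)\norm{E_c\eta}^2=a_{t+s}.
\]
The Cauchy--Schwarz inequality now gives $a_s|\langle T\xi,\eta\rangle|\le\beta\sqrt{a_{t+s}a_{u+s}}$. For fixed $t$, the blocks with different $m$ form an orthogonal direct sum. Hence
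\[
\norm{\lambda(f)}\le\sum_{t=0}^r\sup_{m\in\N}\norm{B_{t+m,r-t+m}(f)}\le C_\nu(r,s)\beta.\qedhere
\]
\end{proof}

\section{Coarse median groups}\label{sec:coarse}
We regard a finite median algebra as a subset $\Pi\subseteq\{0,1\}^W$ closed under the coordinatewise majority operation $\maj$, with one coordinate for each wall. Two coordinates \emph{cross} if they take all four pairs of values on $\Pi$. The rank of $\Pi$ is the largest number of pairwise crossing coordinates.

A \emph{coarse median} on $X$ is a symmetric map $\mu:X^3\to X$ with $\mu(x,x,y)=x$ that satisfies the following conditions \cite{Bow13}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} There is an integer $\rho\ge1$ such that $\mu$ is $\rho$-Lipschitz in each variable.
\item\label{M2} For every $p$ there is $h=h(p)$ with the following property. Given $F\subseteq X$ with $|F|\le p$, there are a finite median algebra $\Pi$, a map $x\mapsto\bar x$ from $F$ to $\Pi$, and a map $\sigma:\Pi\to X$, such that $d(x,\sigma\bar x)\le h$ for $x\in F$ and
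\[
d\big(\sigma\maj(u,v,w),\mu(\sigma u,\sigma v,\sigma w)\big)\le h\qquad(u,v,w\in\Pi).
\]
\end{enumerate}
Symmetry and $\mu(x,x,y)=x$ are the usual normalizations. Bowditch allows an additive error in \ref{M1}, which can be absorbed into $\rho$ because $d$ is integer-valued. We call $(\Pi,\sigma)$ a \emph{model} of $F$. The rank of $\mu$ is at most $\nu$ if, for some function $h$, all models can be taken of rank at most $\nu$.

Following \cite{NWZ}, put $[a,b]=\{\mu(a,b,x):x\in X\}$. Applying $\mu(a,b,\cdot)$ to a path from $a$ to $b$ shows that
\begin{equation}\label{eq:ivt}
\text{if }0\le t\le d(a,b),\text{ then some }u\in[a,b]\text{ satisfies }t\le d(a,u)\le t+\rho.
\end{equation}
Throughout this section, constants may depend on $(X,\mu)$.

\begin{theorem}\label{thm:padded}
If $X$ admits a coarse median, then $X$ is $(A,1/4)$-padded for some $A$. Hence \eqref{eq:local} holds for every group acting isometrically on $X$ with proper orbit length.
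\end{theorem}

The action need not be transitive, as it is in the spherical-block estimate of \cite[Theorem 5.2]{Santos}.

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Let $G$ act on its Cayley graph, and apply \eqref{eq:local} with $\delta=1/4$ and $R=\lceil48Ar/\sqrt\varepsilon\rceil$. The coefficient on the left is at least $1-\varepsilon/2\ge(1+\varepsilon)^{-1}$. Blocks with $i+j<r$ vanish because $f$ is supported in $S_r$.
\end{proof}

Theorem~\ref{thm:padded} rests on Theorem~\ref{thm:rank} and the following proposition.

\begin{proposition}\label{prop:maps}
Suppose that $\mu$ has rank at most $\nu$, where $\nu\ge1$. There is a constant $C$ such that, for every integer $K\ge1$, there is an integer $s_0\ge1$ with the following property. For each positive multiple $s$ of $s_0$, some map $q:X\to X$ satisfies $d(x,q(x))\le CKs$ for all $x$ and sends every set of diameter at most $Ks$ into a union of at most $(CK)^\nu$ sets of diameter at most $s$.
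\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:padded}]
By Theorem~\ref{thm:rank}, Proposition~\ref{prop:maps} applies for some $\nu$. Choose $k\ge2$ with $(C(4k+2))^\nu\le2^{k-2}$ and take $K=4k+2$. The maps at the scales $2^ns_0$ satisfy \ref{Q1} and \ref{Q2}, so Proposition~\ref{prop:criterion} applies.
\end{proof}

The remaining work has three steps.
\begin{enumerate}
\item We transfer implications from $\{0,1\}$ to $X$ with linear control of the errors.
\item We prove Theorem~\ref{thm:rank} by a pigeonhole argument.
\item We bound separated subsets of intervals and construct the maps $q$.
\end{enumerate}

The transfer of median identities is a standard technique; see \cite{Bow13,NWZ}. We prove the quantitative version that we need. For $u,v\in\Pi$, let $\Delta(u,v)$ be the set of coordinates on which they differ.

\begin{lemma}\label{lem:walls}
Let $(\Pi,\sigma)$ be a model with constant $h$, let $k\ge1$, and let $u,v,u_1,v_1,\ldots,u_k,v_k\in\Pi$. If $\Delta(u,v)\subseteq\bigcup_i\Delta(u_i,v_i)$, then
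\[
d(\sigma u,\sigma v)\le4^k\Big(\rho\max_id(\sigma u_i,\sigma v_i)+2h\Big).
\]
\end{lemma}
\begin{proof}
Let $\Pi'$ be the subalgebra generated by the given points. Choose a longest sequence $u=p_0,\ldots,p_m=v$ in $\Pi'$ for which the sets $\Delta(u,p_j)$ strictly increase, and pick $w_j\in\Delta(p_{j-1},p_j)$. The maps $y\mapsto\one_{w_j\in\Delta(u,y)}$ are distinct median homomorphisms $\Pi'\to\{0,1\}$. Each is $0$ at $u$ and $1$ at $v$, and is determined by its values on the other $2k$ generators. Thus $m\le4^k$.

By maximality, $\maj(p_{j-1},p_j,\cdot)$ maps $\Pi'$ into $\{p_{j-1},p_j\}$. Choose $i$ with $w_j\in\Delta(u_i,v_i)$. The images of $u_i$ and $v_i$ differ at $w_j$, so they are $p_{j-1}$ and $p_j$ in some order. Hence $d(\sigma p_{j-1},\sigma p_j)\le\rho\,d(\sigma u_i,\sigma v_i)+2h$, and we sum over $j$.
\end{proof}

A \emph{term} is an expression built from variables with a ternary operation. It can be evaluated in $\{0,1\}$ using $\maj$, or in $X$ using $\mu$.

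\begin{corollary}\label{cor:transfer}
Let $U,V,U_1,V_1,\ldots,U_k,V_k$ be terms such that, in $\{0,1\}$, the equalities $U_i=V_i$ together imply $U=V$. There is a constant $C$, depending only on the terms and $(X,\mu)$, such that every evaluation in $X$ satisfies
\[
d(U,V)\le C\big(1+\max_id(U_i,V_i)\big).
\]
\end{corollary}
\begin{proof}
Adding a trivial hypothesis if necessary, assume $k\ge1$. Take a model of the values of the variables. By induction on a term, its value in $X$ is within a bounded distance of the $\sigma$-image of its value in $\Pi$. The implication holds in each coordinate of $\Pi$, so Lemma~\ref{lem:walls} applies.
\end{proof}

A hypothesis $y\in[a,b]$ may be included at no cost, since it is an exact equality $y=\mu(a,b,y')$ with an additional variable $y'$.

\begin{lemma}\label{lem:directions}
For every $\kappa\ge0$ there are integers $n\ge2$ and $S$ with the following property. If $c,z_1,\ldots,z_n\in X$ and $d(c,\mu(c,z_i,z_j))\le\kappa$ for all $i\ne j$, then $d(c,z_i)\le S$ for some $i$.
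\end{lemma}
\begin{proof}
In $\{0,1\}$, the conditions $z\in[c,z_i]\cap[c,z_j]$ and $\mu(c,z_i,z_j)=c$ imply $z=c$. Corollary~\ref{cor:transfer} gives an integer $S=S(\kappa)$ such that $[c,z_i]\cap[c,z_j]\subseteq B_S(c)$ for $i\ne j$. If all $d(c,z_i)$ exceed $S$, then by \eqref{eq:ivt} each $[c,z_i]$ contains a point of $B_{S+1+\rho}(c)\setminus B_S(c)$. These points are distinct, which is impossible when $n>\sup_x|B_{S+1+\rho}(x)|$.
\end{proof}

To bound the rank, we need such a statement with $n$ independent of the error. We obtain it by moving the base point and choosing new directions whose error is a fixed constant.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We use the characterization of Niblo, Wright and Zhang \cite[Theorem 4.11]{NWZ}. The rank is at most $n-1$ if and only if for every $\eta>0$ there is $T$ such that, for all $a,b,e_1,\ldots,e_n\in X$, the conditions
\begin{equation}\label{eq:cube}
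e_1,\ldots,e_n\in[a,b],\qquad d(a,\mu(a,e_i,e_j))\le\eta\quad(i\ne j)
\end{equation}
imply $\min_id(a,e_i)\le T$. Write $x\wedge y=\mu(a,x,y)$ and $x\vee y=\mu(b,x,y)$, with iterated operations bracketed from the left.

\emph{Choice of $n$.} In $\{0,1\}$, the conditions
\begin{equation}\label{eq:key}
c\in[a,b],\qquad y\wedge(y\wedge y')=(c\wedge e)\wedge(y\wedge y')
\end{equation}
imply $\mu(c,c\vee y,c\vee y')=c$. Indeed, if the conclusion fails, then $y=y'=b\ne c$. This forces $c=a$, and the two sides of the equation in \eqref{eq:key} are then $b$ and $a$. By Corollary~\ref{cor:transfer}, there is $\kappa$, depending only on $(X,\mu)$, such that \eqref{eq:key} implies $d(c,\mu(c,c\vee y,c\vee y'))\le\kappa$ in $X$. Let $n$ and $S$ be given by Lemma~\ref{lem:directions} for this $\kappa$.

\emph{Four estimates.} There is $C\ge1$, depending only on $(X,\mu)$ and $n$, with the following property. Whenever $e_i\in[a,b]$ and $u_i,y_i\in[a,e_i]$ for $1\le i\le n$, and $c=\mu(a,b,u_1\vee\cdots\vee u_n)$, we have
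\begin{align}
d(a,y_i\wedge y_j)&\le C\big(1+d(a,e_i\wedge e_j)\big),\label{eq:a}\\
d(a,c)&\le C\big(1+\max_jd(a,u_j)\big),\label{eq:b}\\
d(a,u_i)&\le C\big(1+d(a,c\wedge e_i)\big),\label{eq:c}\\
d(a,y_i)&\le C\big(1+d(a,c)+d(c,c\vee y_i)\big).\label{eq:d}
\end{align}
By Corollary~\ref{cor:transfer}, it suffices to check in $\{0,1\}$ that each left side vanishes when the distances on the right do. If $a=b$, all the points coincide. Otherwise we may take $a=0$ and $b=1$, so that $\wedge$ and $\vee$ are minimum and maximum. The four implications then follow from $y_i\wedge y_j\le e_i\wedge e_j$, $c=\max_ju_j$, $u_i\le c\wedge e_i$ and $y_i\le c\vee y_i$.

\emph{Choice of $T$.} Fix $\eta>0$ and put $D=C(1+\eta)$. The \emph{profile} of $y\in X$ is the map $z\mapsto y\wedge z$ on $B_D(a)$. It takes values in $B_{\rho D}(a)$, so the number of profiles is bounded by an integer $N$ independent of $a$. Define an increasing sequence by
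\[
t_0=0,\qquad t_k'=C(1+t_k),\qquad t_{k+1}=1+C\big(1+C(1+t_k'+\rho)+S\big),
\]
and let $T=t'_{nN}$.

Suppose that \eqref{eq:cube} holds and $d(a,e_i)>T$ for all $i$. Let $\mathcal P_i(k)$ be the set of profiles of the points $y\in[a,e_i]$ with $d(a,y)\ge t_k$. These sets decrease with $k$, and $\sum_i|\mathcal P_i(0)|\le nN$. Hence there is $k\le nN$ with $\mathcal P_i(k)=\mathcal P_i(k+1)$ for every $i$.

Using \eqref{eq:ivt}, choose $u_i\in[a,e_i]$ with $t_k'\le d(a,u_i)\le t_k'+\rho$, and define $c$ as above. The point $c\wedge e_i$ belongs to $[a,e_i]$, and $d(a,c\wedge e_i)\ge t_k$ by \eqref{eq:c}. By the choice of $k$, some $y_i\in[a,e_i]$ has the same profile as $c\wedge e_i$ and satisfies $d(a,y_i)\ge t_{k+1}$.

For $i\ne j$, estimate \eqref{eq:a} gives $y_i\wedge y_j\in B_D(a)$. Evaluating the two equal profiles at this point yields \eqref{eq:key} with $(y,y',e)=(y_i,y_j,e_i)$. Lemma~\ref{lem:directions} therefore applies to the points $z_i=c\vee y_i$, and $d(c,c\vee y_i)\le S$ for some $i$. Now \eqref{eq:d} and \eqref{eq:b} give $d(a,y_i)\le t_{k+1}-1$, a contradiction. Thus the rank is at most $n-1$.
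\end{proof}

From now on, all models have rank at most $\nu$, where $\nu\ge1$. Consider a model of a set containing two points $a$ and $b$, and orient the coordinates so that $\bar a=0$. Order the coordinates in $\Delta(\bar a,\bar b)$ pointwise as functions on $\Pi$. Incomparable coordinates cross, so Dilworth's theorem partitions $\Delta(\bar a,\bar b)$ into chains $W_1,\ldots,W_\nu$, some possibly empty. Put
\[
\phi_l(y)=\sum_{w\in W_l}w(y)\qquad(y\in\Pi).
\]
Each coordinate in $W_l$ has the form $\one_{\phi_l\ge j}$, and $\phi_l$ attains its maximum at $\bar b$.

The next lemma is a packing estimate of the type in \cite[Section 9]{Bow14}. Call a set \emph{$R$-separated} if its distinct points are at distance at least $R$. We write $O_t(1)$ for a quantity bounded in terms of $t$ and $(X,\mu)$.

\begin{lemma}\label{lem:packing}
Let $J=2\cdot4^\nu\rho$. For every integer $t\ge1$ there is $R_t$ such that, for all $R\ge R_t$ and $a,b\in X$, every $R$-separated subset of $[a,b]\cap B_{tR}(b)$ has at most $(Jt)^\nu$ elements.
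\end{lemma}
\begin{proof}
Suppose that $Z$ is such a subset with exactly $(Jt)^\nu+1$ elements. Join $b$ to each point of $Z$ by a sequence with $Jt$ steps, each of length at most $R/J+1$. Take a model of $a$ together with all these sequences. Its constant $h$ is $O_t(1)$.

For each $l$, select the sequence ending at a point $z\in Z$ that minimizes $\phi_l(\bar z)$. For every $z'\in Z$, the value $\phi_l(\bar z')$ lies weakly between the values of $\phi_l$ at the two ends of some step of this sequence. Choosing one such step for each $l$ assigns to $z'$ one of $(Jt)^\nu$ tuples. Two distinct points $z',z''\in Z$ receive the same tuple of steps $(y_l,y_l')_{l\le\nu}$.

Let $u=\maj(\bar a,\bar b,\bar z')$ and $v=\maj(\bar a,\bar b,\bar z'')$. A coordinate in $\Delta(u,v)$ belongs to some $W_l$ and separates $\bar z'$ from $\bar z''$. Since it has the form $\one_{\phi_l\ge j}$, it also separates $\bar y_l$ from $\bar y_l'$. Lemma~\ref{lem:walls} gives
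\[
d(\sigma u,\sigma v)\le4^\nu\rho R/J+O_t(1)=R/2+O_t(1).
\]
The point $\sigma u$ is within $O_t(1)$ of $\mu(a,b,z')$. As $z'\in[a,b]$, Corollary~\ref{cor:transfer} bounds the distance from $\mu(a,b,z')$ to $z'$ by a constant. The same holds for $\sigma v$ and $z''$. Hence $R\le d(z',z'')\le R/2+O_t(1)$, which fails for large $R$.
\end{proof}

The construction of $q$ below follows \v{S}pakula and Wright \cite[Sections 5 and 6]{SW}. Santos \cite[Proposition 5.3]{Santos} improves its error to a constant, but we do not need this refinement.

\begin{proof}[Proof of Proposition~\ref{prop:maps}]
Write $x\wedge y=\mu(x_0,x,y)$. Fix an integer $t\ge1$, and let the integer $R$ be sufficiently large in terms of $t$. We first find $q:X\to X$ such that
\begin{equation}\label{eq:q}
d(x,q(x))\le C_1tR,\qquad d\big(q(x),q(x)\wedge y\big)\le C_1R\quad\text{for all }y\in B_{tR}(x),
\end{equation}
where the integer $C_1\ge1$ is independent of $t$, $R$ and $x$.

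Given $x$, let $Z$ be a maximal $R$-separated subset of $\{x\wedge y:y\in B_{tR}(x)\}$. This set lies in $[x_0,x]\cap B_{\rho tR}(x)$, so $|Z|\le(J\rho t)^\nu$ by Lemma~\ref{lem:packing}. Take a model of $Z\cup\{x_0,x\}$, and define the functions $\phi_l$ using $a=x_0$ and $b=x$. Choose $z_l\in Z$ minimizing $\phi_l(\bar z_l)$, and set
\[
q(x)=x\wedge z_1\wedge\cdots\wedge z_\nu.
\]
In $\{0,1\}$, this term equals $x$ when all $z_l$ do. Corollary~\ref{cor:transfer} therefore gives the first bound in \eqref{eq:q}.

Let $\bar q$ be the value of the same term in $\Pi$, where $\wedge$ is the coordinatewise minimum. If $w(\bar q)=1$, then $w\in W_l$ for some $l$ and $w(\bar z_l)=1$. By the choice of $z_l$, it follows that $w(\bar z)=1$ for all $z\in Z$. Thus $\bar q\wedge\bar z=\bar q$, and applying $\sigma$ gives
\[
d\big(q(x),q(x)\wedge z\big)=O_t(1)\le R\qquad(z\in Z).
\]
For $y\in B_{tR}(x)$, choose $z\in Z$ with $d(z,x\wedge y)\le R$. In $\{0,1\}$, the equalities $q=q\wedge z$ and $z=x\wedge y$ imply $q=q\wedge y$. Corollary~\ref{cor:transfer} gives the second bound in \eqref{eq:q}.

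Now let $\diam E\le tR$ and fix $y\in E$. By \eqref{eq:q}, the set $q(E)$ lies in the $C_1R$-neighborhood of $[x_0,y]\cap B_{3C_1tR}(y)$. Apply Lemma~\ref{lem:packing} to a maximal $R$-separated subset of this intersection. It follows that $q(E)$ is covered by $(3JC_1t)^\nu$ sets of diameter at most $C_2R$, where $C_2=2(C_1+1)$.

Finally, given $K$, take $t=C_2K$ and $s=C_2R$, so that $Ks=tR$. The proposition follows with $C=3JC_1C_2$ and with $s_0$ equal to $C_2$ times an integer threshold for $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Haagerup} U. Haagerup. An example of a nonnuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.}, 50:279--293, 1979.

\bibitem{HP} U. Haagerup and G. Pisier. Bounded linear operators between $C^*$-algebras. \emph{Duke Math. J.}, 71:889--925, 1993.

\bibitem{Buchholz} A. Buchholz. Norm of convolution by operator-valued functions on free groups. \emph{Proc. Amer. Math. Soc.}, 127:1671--1682, 1999.

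\bibitem{RX} \'E. Ricard and Q. Xu. Khintchine type inequalities for reduced free products and applications. \emph{J. Reine Angew. Math.}, 599:27--59, 2006.

\bibitem{CKL} M. Caspers, M. Klisse, and N. S. Larsen. Graph product Khintchine inequalities and Hecke $C^*$-algebras: Haagerup inequalities, (non)simplicity, nuclearity and exactness. \emph{J. Funct. Anal.}, 280:108795, 2021.

\bibitem{TY} R. Toyota and Z. Yang. An operator-valued Haagerup inequality for hyperbolic groups. arXiv:2311.13651.

\bibitem{Santos} P. O. Santos. A centroid framework for operator-valued Haagerup inequalities. arXiv:2608.26643, 2026.

\bibitem{Bow13} B. H. Bowditch. Coarse median spaces and groups. \emph{Pacific J. Math.}, 261:53--93, 2013.

\bibitem{STY} P. O. Santos, R. Tripathi, and P. Youssef. Khintchine inequalities, trace monoids and Tur\'an-type problems. arXiv:2506.02517, 2025.

\bibitem{Bow14} B. H. Bowditch. Embedding median algebras in products of trees. \emph{Geom. Dedicata}, 170:157--176, 2014.

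\bibitem{SW} J. \v{S}pakula and N. Wright. Coarse medians and property A. \emph{Algebr. Geom. Topol.}, 17:2481--2498, 2017.

\bibitem{NS} A. Naor and L. Silberman. Poincar\'e inequalities, embeddings, and wild groups. \emph{Compos. Math.}, 147:1546--1572, 2011.

\bibitem{CTWY} X. Chen, R. Tessera, X. Wang, and G. Yu. Metric sparsification and operator norm localization. \emph{Adv. Math.}, 218:1496--1511, 2008.

\bibitem{MTY} Q. Ma, S. Tiwari, and G. Yu. Decay rate and the Baum--Connes conjecture for high rank cocompact lattices. arXiv:2612.24252, 2026.

\bibitem{Hume} D. Hume. Embedding mapping class groups into a finite product of trees. \emph{Groups Geom. Dyn.}, 11:613--647, 2017.

\bibitem{MPX} G. L. Miller, R. Peng, and S. C. Xu. Parallel graph decompositions using random shifts. In \emph{Proc. 25th ACM Symposium on Parallelism in Algorithms and Architectures}, pages 196--203, 2013.

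\bibitem{KT} J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM}, 49:616--639, 2002.

\bibitem{BNS} N. Buchbinder, J. Naor, and R. Schwartz. Simplex partitioning via exponential clocks and the multiway-cut problem. \emph{SIAM J. Comput.}, 47:1463--1482, 2018.

\bibitem{Boas} R. P. Boas. \emph{Entire Functions}. Academic Press, New York, 1954.

\bibitem{Rao} S. Rao. Small distortion and volume preserving embeddings for planar and Euclidean metrics. In \emph{Proc. 15th Annual Symposium on Computational Geometry}, pages 300--306, 1999.

\bibitem{Simon} B. Simon. Semiclassical analysis of low lying eigenvalues. I. Nondegenerate minima: asymptotic expansions. \emph{Ann. Inst. H. Poincar\'e Sect. A}, 38:295--308, 1983.

\bibitem{AG} R. Ahlswede and P. G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.}, 4:925--939, 1976.

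\bibitem{BCGNW} J. Brodzki, S. J. Campbell, E. Guentner, G. A. Niblo, and N. J. Wright. Property A and $\operatorname{CAT}(0)$ cube complexes. \emph{J. Funct. Anal.}, 256:1408--1431, 2009.

\bibitem{NWZ} G. A. Niblo, N. Wright, and J. Zhang. A four point characterisation for coarse median spaces. \emph{Groups Geom. Dyn.}, 13:939--980, 2019.

\end{thebibliography}
\end{document}
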